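# Exact quantum cosmology of the little rip abrupt event

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wheeler-DeWitt equation of a flat universe whose phantom scalar field drives a little rip. Decaying wave functions have been found for this model, but only in an approximation that fails before the rip is reached. We treat the full equation and classify all its solutions of finite flux. Each is determined by a square-integrable amplitude on the classical trajectories, and every amplitude occurs. All these solutions satisfy the DeWitt criterion, uniformly in the field. Their mean-square decay law is exactly $a^{-3/2}|\phi|^{-1/2}$, and none except zero obeys the earlier law $a^{-3/2}|\phi|^{-1}$. No flux is lost in this decay: all of it travels to infinite energy density. The classification and the DeWitt criterion hold for a class of potentials that also contains models with a big rip and with a little sibling of the big rip.

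## I. Introduction

Whether quantum gravity removes the divergences of general relativity can at present be asked precisely only in simple models. In quantum geometrodynamics such a model is governed by the Wheeler-DeWitt (WDW) equation. The usual test is the DeWitt criterion [1], which requires the wave function to vanish where the classical theory breaks down.

Phantom dark energy provides three test cases. In each, the scale factor $a$ and the Hubble rate $H$ diverge.

- **Big rip:** this happens at a finite cosmic time [2].
- **Little rip:** it takes infinite time, and $\dot H$ diverges as well [3].
- **Little sibling of the big rip:** it takes infinite time, and $\dot H$ stays bounded [4].

With a phantom scalar field $\phi$ the WDW equation is elliptic. For an exponential potential, which gives a big rip, it can be solved exactly [5]. The little sibling was studied in a Born-Oppenheimer approximation in [6], where the Hilbert space structure of the solutions was left open.

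The little rip was quantized by Albarran, Bouhmadi-López, Kiefer, Marto and Vargas Moniz [7]. They derived the potential $b_1\phi^4+b_2\phi^2$, dropped its quadratic part and three derivative terms, and obtained solutions decaying as $a^{-3/2}|\phi|^{-1}$. They concluded that the little rip can be avoided in the sense of DeWitt (see also the review [8]). However, their Appendix B justifies the approximation only while $a^4\phi^6$ stays below a constant, and this quantity diverges at the rip. We know of no exact result for this equation.

Here we make no approximation. We prove that the solutions of finite flux form a Hilbert space, with a unitary map from the contracting to the expanding branch. We then show that every such solution satisfies the DeWitt criterion, and we find the true decay law.

The closest physical results concern fluids. Kiefer, Kwidzinski and Piontek [9] observed in a separable Bianchi I model that the decay at a big rip is due to the van Vleck factor, while the current survives. Barboza and Lemos [10] found that the big rip persists in a quantized fluid model.

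Our tools come from scattering theory: the growth condition of Agmon and Hörmander [11], Rellich-Morawetz multipliers as used by Perthame and Vega [12], and the radiation multiplier of Ikebe and Saitō [13]. Ito and Skibsted [14] classified minimal generalized eigenfunctions on manifolds with ends, and we follow their general strategy. We cannot apply their theorem directly. For the little rip potential the relevant metric degenerates at $\phi=0$, and their strict convexity bound fails for the natural distance function. We therefore prove the estimates that we need.

Section II describes the classical models. Section III states the theorem and derives it from three lemmas, and Sec. IV contains the conclusions. The lemmas are proved in Appendices A, B and C.

## II. The classical rip in terms of a superpotential

### A. The little rip potential

Consider a flat Friedmann universe with a phantom field, so that $\rho=-\dot\phi^2/2+V$ and $p=-\dot\phi^2/2-V$. Put $\kappa^2=8\pi G$ and $y=\sqrt{3/2}\,\kappa\phi$. In the Hamilton-Jacobi formalism [15] one writes

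$$V=V_*\left[f(y)^2+f'(y)^2\right].\tag{2.1}$$

The field equations are then solved by

$$H=\kappa\sqrt{V_*/3}\;f,\qquad \dot\phi=\sqrt{2V_*}\,f',\qquad \rho=V_*f^2 .\tag{2.2}$$

The choice $f=y^2$, $V_*=A^2/64$ gives the equation of state $p=-\rho-A\sqrt\rho$ and

$$V=\frac{9A^2\kappa^4}{256}\,\phi^4+\frac{3A^2\kappa^2}{32}\,\phi^2 .\tag{2.3}$$

This is the little rip potential of [7], with both terms kept.

In general we define

$$e^x=\frac{4\pi^2}{\hbar\kappa}\sqrt{\frac{V_*}{3}}\;a^3,\qquad \tau=\frac{f}{f'},\qquad \eta=x-\int_0^y\tau(s)\,ds .\tag{2.4}$$

Along (2.2) we have $dx/dy=\tau$. These classical trajectories are therefore the curves of constant $\eta$, and on them $p/\rho=-1-2/\tau^2$.

### B. A class of phantom potentials

We assume throughout that $f$ is even, that $f>0$ for $y\ne0$, and that $\tau$ satisfies:

**(H)** $\tau$ is smooth and odd on $\mathbb R$, the derivatives $\tau',\tau'',\tau'''$ are bounded, $\tau'(0)>0$, and $0\le2\tau'\le1+\tau^2/2$.

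Then $f$ equals $|y|^n$ times a smooth positive function, with $n=1/\tau'(0)\ge2$. Moreover, $f$ increases to infinity with $|y|$.

Since $\dot H\propto f'^2$ and $t\propto\int dy/f'$, the type of event can be read off from $f$. All three types occur.

1. $f=|y|^n$ with $n\ge2$ has $\tau=y/n$. This is the little rip (2.3) for $n=2$ and a big rip for $n>2$.
2. $f=\sinh^2\lambda y$ has $\tau=\tanh(\lambda y)/2\lambda$. This is a big rip with $p/\rho\to-1-8\lambda^2$.
3. $f=y^2(25+y^2)^{(\nu-2)/2}$ with $1\le\nu<2$ has $\tau=\frac y2+\frac{(2-\nu)y^3}{2(50+\nu y^2)}$. Condition (H) holds because $0\le\tau'-\frac12\le3y^2/50$ and $\tau^2\ge y^2/4$. This is a little sibling for $\nu=1$ and a little rip for $1<\nu<2$.

## III. Wheeler-DeWitt equation

With the Laplace-Beltrami ordering used in [7], the equation reads

$$\left\{\frac{\hbar^2}{4\pi^2}\left[\frac{\kappa^2}{6}(a\partial_a)^2+\partial_\phi^2\right]+2\pi^2a^6V\right\}\Psi=0 .$$

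In the variables $(x,y)\in\mathbb R^2$ it becomes

$$L\Psi:=\Delta\Psi+Q\Psi=0,\qquad Q=e^{2x}(f^2+f'^2).\tag{3.1}$$

Below, $C$ denotes constants that depend only on $f$, unless stated otherwise. Integrals with no measure shown are taken with $dx\,dy$.

### A. Coordinates adapted to the classical trajectories

Define

$$S=e^xf,\qquad \Gamma=\frac{S}{|\tau|},\qquad \omega=\frac{|\tau|}{\sqrt{1+\tau^2}},\qquad \gamma=1-\frac{\tau'}{1+\tau^2}.$$

The function $S\propto a^3H$ is the classical action in units of $\hbar$. The quantity $\ln S-\eta$ depends only on $|y|$ and increases from $-\infty$ to $\infty$. Hence $(S,\eta)\in(0,\infty)\times\mathbb R$ are coordinates on each of the half-planes $\pm y>0$.

Direct differentiation gives

$$\begin{gathered}|\nabla S|^2=Q=\frac{S^2}{\omega^2},\qquad \Delta S=\frac{\gamma Q}{S},\qquad \nabla S\cdot\nabla\eta=0,\qquad Q\,dx\,dy=\Gamma\,dS\,d\eta,\\ S\partial_S=X\cdot\nabla,\quad X=\frac{(\tau^2,\tau)}{1+\tau^2},\qquad S\partial_S\ln\Gamma=\gamma,\qquad \partial_\eta\ln\Gamma=1-\gamma .\end{gathered}\tag{3.2}$$

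The vector field $X$ is smooth and bounded on the whole plane. Condition (H) implies

$$\gamma\le1,\qquad 2\gamma-1\ge\omega^2/2 .\tag{3.3}$$

As a function of $\ln S-\eta$, $\tau^2$ has derivative $2\omega^2\tau'$, which is bounded. For $S\ge S_1\ge1$ it follows that

$$\tau^2(S,\eta)\le\tau^2(S_1,\eta)+C\ln(S/S_1),\qquad \tau^2\le C(1+\ln S+|\eta|).\tag{3.4}$$

In the new coordinates the WDW operator is exactly

$$\frac{\Gamma^{1/2}}{Q}L\left(\Gamma^{-1/2}z\right)=z_{SS}+\partial_\eta\left(\Gamma^{-2}z_\eta\right)+(1+q)z,\qquad q=\frac{1+\tau^2-\tau'^2+2\tau\tau''}{4S^2(1+\tau^2)} .\tag{3.5}$$

In particular, $|q|\le C/S^2$. Equation (3.5) suggests the behavior $z\sim e^{\pm iS}g(\eta)$. It does not prove it, because the $\eta$ term is an unbounded operator and the Cauchy problem in $S$ is ill posed.

### B. Solutions of finite flux

Let

$$\mathcal D_u=|\nabla u|^2+Q|u|^2,\qquad E_u(R)=\int_{S\le R}\mathcal D_u .$$

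We call $u\in H^2_{\rm loc}(\mathbb R^2)$ *admissible* if $E_u(R)<\infty$ for every $R$. For a WKB wave, $dE_u/dR$ is twice the flux through the curve $S=R$. We therefore define the space $\mathscr F$ of *finite-flux solutions* as the set of solutions of (3.1) on $\mathbb R^2$ with

$$\|\Psi\|_{\mathscr F}^2:=\sup_{R\ge1}\frac{E_\Psi(R)}{R}<\infty .$$

This space is complete. Indeed, $Q>0$ off a line, so by the Poincaré inequality the norm controls the local $H^1$ norms.

Let $\mathfrak h=L^2(\mathbb R,d\eta)\oplus L^2(\mathbb R,d\eta)$, with one component for each sign of $\phi$. Fix a smooth function $\chi(S)$ that vanishes for $S\le1$ and equals $1$ for $S\ge2$. For $g\in\mathfrak h$ put

$$\Phi^\pm[g]=\chi(S)\,\Gamma^{-1/2}e^{\pm iS}g(\eta).$$

Since $\pi_a\propto-a\dot a$, the wave $\Phi^-$ is expanding and $\Phi^+$ is contracting.

We compare functions by the seminorm

$$[u]^2=\limsup_{R\to\infty}\frac1R\int_{S\le R}Q|u|^2 ,$$

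and write $u\simeq\tilde u$ if $[u-\tilde u]=0$. Because $\int e^{2iS}dS$ is bounded,

$$\big[\Phi^+[g]+\Phi^-[h]\big]^2=\|g\|^2+\|h\|^2 .\tag{3.6}$$

**Theorem.** *Assume (H).*

*(i) Every $\Psi\in\mathscr F$ has unique amplitudes $g^\pm\in\mathfrak h$ such that*

$$\Psi\simeq\Phi^+[g^+]+\Phi^-[g^-].\tag{3.7}$$

*Each of the maps $\Psi\mapsto g^\pm$ is a linear bijection from $\mathscr F$ onto $\mathfrak h$. Moreover $\|g^+\|=\|g^-\|$, and this Hilbert norm is equivalent to $\|\Psi\|_{\mathscr F}$. In particular, the map $g^+\mapsto g^-$ is unitary.*

*(ii) Every $\Psi\in\mathscr F$ satisfies the DeWitt criterion:*

$$\lim_{R\to\infty}\ \sup_{S\ge R}|\Psi|=0,\qquad \lim_{a\to\infty}\ \sup_{\phi\in\mathbb R}|\Psi(a,\phi)|=0 .$$

*(iii) For every $\Psi\in\mathscr F$ and every interval $I$, on each half-plane,*

$$\lim_{R\to\infty}\frac1R\int_1^R\!\!\int_I\Gamma\,|\Psi|^2\,d\eta\,dS=\int_I\left(|g^+|^2+|g^-|^2\right)d\eta .\tag{3.8}$$

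For the proof we need solutions with a small source. Put

$$\|F\|_*^2=\int(1+S)^2Q|F|^2 .$$

We call an admissible $u$ a *near-solution* if $Lu=QF$ with $\|F\|_*<\infty$.

If $g$ is a test function (smooth, with compact support), then $\Phi^\pm[g]$ is a near-solution. By (3.4) and (3.5), its source is $\Gamma^{-1/2}O(S^{-2}\ln S)$ at large $S$ and has compact support in $\eta$. Also $E(R)=O(R)$ for this function.

**Lemma 1.** *(a) Every near-solution satisfies $\limsup_{R\to\infty}E_u(R)/R\le C[u]^2$. (b) Every $\Psi\in\mathscr F$ satisfies $\|\Psi\|_{\mathscr F}\le C[\Psi]$.*

**Lemma 2.** *If $\|F\|_*<\infty$, then $Lu=QF$ has an admissible solution with $E_u(R)=O(R)$ and $u\simeq\Phi^+[g]$ for some $g\in\mathfrak h$.*

**Lemma 3.** *Every near-solution satisfies $\limsup_{S\to\infty}|u|\le C[u]$.*

### C. Classification of the solutions

We prove (i) in three steps.

*Step 1: conservation of flux.* For near-solutions $u_1,u_2$ define

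$$\Omega_R(u_1,u_2)=\frac1{2iR}\int_{R\le S\le2R}Q\left(\bar u_1\partial_Su_2-u_2\partial_S\bar u_1\right).$$

By Lemma 1(a),

$$\limsup_{R\to\infty}|\Omega_R(u_1,u_2)|\le C[u_1][u_2].\tag{3.9}$$

Suppose that both functions have the form (3.7). Then

$$\lim_{R\to\infty}\Omega_R(u_1,u_2)=\langle g_1^+,g_2^+\rangle-\langle g_1^-,g_2^-\rangle .\tag{3.10}$$

For the waves $\Phi^\pm$ with test amplitudes this is a direct computation. The general case follows by approximation, using (3.6) and (3.9).

Now let $\Psi\in\mathscr F$ and $Lu=QF$. Apply Green's formula with the cutoff that equals $1$ for $S\le R$ and decreases linearly to $0$ at $S=2R$. (Integrations by parts are justified in Appendix A.) Since $\int(1+S)^{-2}Q|\Psi|^2<\infty$, we can let $R\to\infty$ and obtain

$$\int Q\bar\Psi F=2i\lim_{R\to\infty}\Omega_R(\Psi,u).\tag{3.11}$$

Let $\mathscr F_0\subset\mathscr F$ consist of the solutions that have the form (3.7). Taking $u=\Psi$ in (3.11) and using (3.10) gives $\|g^+\|=\|g^-\|$ on $\mathscr F_0$.

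*Step 2: every amplitude occurs.* On $\mathscr F_0$, Eq. (3.6) and Lemma 1(b) give

$$2\|g^-\|^2=[\Psi]^2\le\|\Psi\|^2_{\mathscr F}\le C\|g^-\|^2 .$$

Thus $\mathscr F_0$ is closed, and $\Psi\mapsto g^-$ is injective with closed range.

Let $h$ be a test function, and let $u$ be given by Lemma 2 for $QF=L\Phi^-[h]$. Then $\Phi^-[h]-u$ lies in $\mathscr F_0$ and has $g^-=h$. The range is therefore all of $\mathfrak h$. Complex conjugation gives the same for $g^+$.

*Step 3: there are no other solutions.* Let $\Psi\in\mathscr F$. For test functions $g$, the limit of $\Omega_R(\Psi,\Phi^+[g])$ exists by (3.11). By (3.9) it is bounded in $\|g\|$, so it equals $\langle h,g\rangle$ for some $h\in\mathfrak h$.

Subtract from $\Psi$ the element of $\mathscr F_0$ with $g^+=h$. By (3.10), the remainder $\Psi_1$ satisfies $\Omega_R(\Psi_1,\Phi^+[g])\to0$ for every test function $g$.

Take any $F\in C_c^\infty(\mathbb R^2)$, and let $u\simeq\Phi^+[g]$ be given by Lemma 2. Approximating $g$ by test functions and using (3.9), we find $\Omega_R(\Psi_1,u)\to0$. By (3.11), $\int Q\bar\Psi_1F=0$. Hence $\Psi_1=0$ and $\mathscr F=\mathscr F_0$. ∎

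### D. The DeWitt criterion

We now prove (ii). Choose test functions $h^\pm$ within distance $\delta$ of $g^\pm$. The near-solution

$$u=\Psi-\Phi^+[h^+]-\Phi^-[h^-]$$

has $[u]\le2\delta$. By (3.4), $\Phi^\pm[h^\pm]\to0$ uniformly as $S\to\infty$. Lemma 3 then gives $\limsup_{S\to\infty}|\Psi|\le C\delta$. Since $\delta$ is arbitrary, the first limit in (ii) follows.

For the second limit it remains to treat points $(x_0,y_0)$ with $S\le R$ and $x_0\to\infty$, for fixed $R$. Put $\ell=e^{-x_0/n}$. Then $|y_0|\le C_R\ell$, and the disc $K$ of radius $\ell$ about the point lies in $\{S\le R'\}$, where $R'$ depends only on $R$.

On $K$, the function $\ell^2Q$ is comparable to $|y/\ell|^{2n-2}$. It is therefore bounded above, and bounded below on a fixed fraction of the disc. After rescaling $K$ to unit size, the Poincaré inequality and the interior elliptic estimate give

$$|\Psi(x_0,y_0)|^2\le C_R\int_K\mathcal D_\Psi .$$

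The right side tends to zero, because $E_\Psi(R')<\infty$ and $K$ moves to infinity. ∎

The growth condition cannot simply be dropped. For the potential (2.3), $L$ is elliptic with analytic coefficients, so the Lax-Malgrange theorem [16] applies. It states that a solution near a compact set with connected complement can be approximated uniformly on that set by global solutions.

Choose points $P_j\to\infty$ on one classical trajectory, with increasing distance from the origin. Let $K_j$ be closed discs that exhaust the plane, with $K_j$ containing $P_1,\dots,P_{j-1}$ but not $P_j$. The theorem provides global solutions $u_j$ with $|u_j|\le2^{-j}$ on $K_j$ and with $|u_j(P_j)|$ as large as we wish. Choosing them in turn, we obtain an exact solution $\sum_ju_j$ that is unbounded along the trajectory.

### E. Decay rate and fate of the little rip

Statement (iii) follows from (3.7) and $Q\,dx\,dy=\Gamma\,dS\,d\eta$, since the interference term averages to zero as in (3.6). This completes the proof of the theorem. ∎

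For the potential (2.3) we have $\Gamma=2e^x|y|\propto a^3|\phi|$. In the mean-square sense of (3.8), the decay law along the classical trajectories is thus

$$|\Psi|\sim a^{-3/2}\,|\phi|^{-1/2}.\tag{3.12}$$

No nonzero $\Psi\in\mathscr F$ decays faster. Suppose that $\Gamma|\Psi|^2\to0$ as $S\to\infty$, uniformly on bounded intervals of $\eta$. Then (3.8) gives $g^\pm=0$, and (i) gives $\Psi=0$. In particular, the bound $|\Psi|\le Ca^{-3/2}|\phi|^{-1}$ suggested by [7] holds near the rip only for the zero element of $\mathscr F$.

The theorem also shows where the state goes. For every nonzero $\Psi\in\mathscr F$ and every $V_0$,

$$\lim_{R\to\infty}\frac{\int_{S\le R,\;V\le V_0}Q|\Psi|^2}{\int_{S\le R}Q|\Psi|^2}=0 .\tag{3.13}$$

To see this, note that $S$ is bounded on the set where $V\le V_0$ and $\eta$ lies in a bounded interval $I$. By (3.8), the limit superior in (3.13) is therefore at most the fraction of $|g^+|^2+|g^-|^2$ lying outside $I$. This fraction tends to zero as $I$ exhausts $\mathbb R$.

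The expanding branch carries the flux $|g^-(\eta)|^2d\eta$ along the classical trajectory $\eta$. The total is nonzero for every nonzero state. If this flux is read as a probability, as is customary for WKB branches [17], the expanding universe runs into the little rip with probability one. Nor does the asymptotic wave spread in $\phi$. Its profile in $\eta$ is fixed, so for (2.3) its width in $\phi$ at given $a$ shrinks as $1/|\phi|$.

## IV. Conclusions

We have determined all finite-flux solutions of the WDW equation for the scalar field model of the little rip. The vanishing of the wave function, which [7] obtained for some approximate solutions in a bounded range, holds for all of them in the true limit. The correct rate is (3.12). Parts (i)–(iii) of the theorem also hold for models with a big rip or a little sibling.

The vanishing comes entirely from the factor $\Gamma^{-1/2}$, which expresses conservation of flux. The DeWitt criterion therefore excludes no finite-flux state, and it is satisfied even though all the flux goes to infinite energy density. This extends the observation of [9] from a separable fluid model to all finite-flux states of a non-separable scalar field model.

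Our results are limited to minisuperspace and to the Laplace-Beltrami ordering. The rate (3.12) is a mean-square statement, whereas the vanishing in (ii) is pointwise. Condition (H) forces $V(0)=0$, so the particular little sibling potential of [6], which has a positive minimum, is not covered.

## Appendix A: Multiplier identities and proof of Lemma 1

Write

$$u_\parallel=\sqrt Q\,\partial_Su,\qquad u_\perp=\sqrt Q\,\Gamma^{-1}\partial_\eta u,$$

so that $|\nabla u|^2=|u_\parallel|^2+|u_\perp|^2$. Define

$$N_u^2=\int\frac{\mathcal D_u}{(1+S)^2}=2\int_0^\infty\frac{E_u(R)}{(1+R)^3}\,dR .$$

### 1. The identities

Let $k=k(S)$ and $m=Sk$, let $\beta$ be a real function, and put $Mu=2m\,\partial_Su+\beta u$. The vector field $Z=kX$ is regular across $y=0$. From (3.2),

$$\operatorname{div}(QZ)=(m'+\gamma k)Q,$$

$$2\,\partial_iZ_j\operatorname{Re}(\partial_iu\,\partial_j\bar u)-(\operatorname{div}Z)|\nabla u|^2=(m'-\gamma k)\left(|u_\parallel|^2-|u_\perp|^2\right).$$

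Integration by parts then gives

$$-\operatorname{Re}\int\Delta u\,\overline{Mu}=\int\Big[(\beta+m'-\gamma k)|u_\parallel|^2+(\beta-m'+\gamma k)|u_\perp|^2+\operatorname{Re}\,\bar u\,\nabla\beta\cdot\nabla u\Big],\tag{A1}$$

$$-\operatorname{Re}\int Qu\,\overline{Mu}=\int(m'+\gamma k-\beta)\,Q|u|^2 .\tag{A2}$$

There are no contributions from infinity. Whenever we integrate by parts, the coefficients are bounded, and either $\int\mathcal D_u<\infty$ or the weights vanish for large $S$. In the latter case we may cut $u$ off at large $S$. So we may assume $\nabla u\in L^2(\mathbb R^2)$, and Hardy's inequality gives

$$\int_{r>3}\frac{|u|^2}{(r\ln r)^2}<\infty,\qquad r^2=x^2+y^2 .$$

Insert the cutoffs $1-\chi(\ln\ln r-j)$. Their gradients are $O(1/(r\ln r))$, with supports moving to infinity. Every term containing such a gradient therefore vanishes as $j\to\infty$.

Two elementary facts will be used twice. First, $\gamma'$ and $\gamma''$ are bounded and $Q\ge S^2$. Hence

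$$|k|+S|k'|+S^2|k''|\le C\quad\Longrightarrow\quad|\Delta(\gamma k)|\le CQ/S^2 .\tag{A3}$$

Second,

$$L(\chi u)=\chi Lu+QF_1,\qquad F_1=2\chi'\partial_Su+(\chi''+\gamma\chi'/S)u,\qquad\|F_1\|_*\le CN_u .\tag{A4}$$

### 2. A priori bounds

Let $u$ be an admissible solution of

$$Lu+i\epsilon Qu=QF,\qquad0\le\epsilon\le1,\tag{A5}$$

and write $E=E_u$, $N=N_u$. Multiply by $[1-\chi(S/R)]^2\bar u$ and take the real part. For $R\ge1$ this gives

$$E(R)\le C\int_{S\le2R}Q\left(|u|^2+|F|^2\right).\tag{A6}$$

Lemma 1(a) follows.

Next, add (A1) and (A2) with $k=\beta=\theta(S)$, where $\theta$ is a decreasing cutoff:

$$\begin{aligned}-\operatorname{Re}\int Lu\,\overline{Mu}={}&\int\theta\left[(2-\gamma)|u_\parallel|^2+\gamma|u_\perp|^2+\gamma Q|u|^2\right]\\&+\int\theta'\left[S\left(|u_\parallel|^2-|u_\perp|^2+Q|u|^2\right)+\sqrt Q\operatorname{Re}\,\bar uu_\parallel\right].\end{aligned}$$

Let $\theta$ tend to the indicator function of $[0,R]$. Using (A5) and $\frac12\le\gamma\le1$, we find for almost every $R$

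$$\tfrac12E\le\left(R+\tfrac12\right)E'+\epsilon RE+2\|F\|_*E^{1/2}.$$

If $\epsilon R\le1/8$, this gives $(R+\frac12)E'\ge\frac14(E-32\|F\|_*^2)$. Integrating, we obtain

$$E(R_0)\le(2R_0/R_1)^{1/4}E(R_1)+32\|F\|_*^2\qquad\text{for }1\le R_0\le R_1,\ \ \epsilon R_1\le\tfrac18 .\tag{A7}$$

This inequality controls the unbounded region of small $S$, which contains the line $\phi=0$ and the limit $a\to0$.

**Lemma A.** *Let $u$ be an admissible solution of (A5) with $N<\infty$, and let $B\ge\|F\|_*$. Suppose that*

$$\int_{S\le R}Q|u|^2\le C_1(RB^2+N^2)\qquad\text{for all }R\ge1 .$$

*If $\epsilon$ is small enough in terms of $C_1$, then $N\le C_2B$ and $E(R)\le C_2RB^2$ for $R\ge1$. The constant $C_2$ depends only on $C_1$ and $f$.*

*Proof.* By (A6), $E(R)\le C_3(RB^2+N^2)$. The second expression for $N^2$ then gives

$$N^2\le E(R_0)+C_3B^2+C_3R_0^{-2}N^2 .$$

By (A7),

$$E(R_0)\le(2R_0/R_1)^{1/4}C_3(R_1B^2+N^2)+32B^2 .$$

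Choose $R_0$, and then $R_1$, so large that the total coefficient of $N^2$ on the right is at most $\frac12$. Both claims follow for $\epsilon\le1/(8R_1)$. ∎

### 3. Proof of Lemma 1(b)

Let $\Psi\in\mathscr F$, so that $N<\infty$, and put $U=\chi\Psi$. For $R'\ge2R\ge2$ take

$$k=\frac{1-\chi(S/R')}{1+S/R},\qquad\beta=\gamma k .$$

Adding (A1) and (A2) gives

$$\int\left[m'\left(|U_\parallel|^2+Q|U|^2\right)+(2\gamma k-m')|U_\perp|^2\right]=\tfrac12\int(\Delta\beta)|U|^2-\operatorname{Re}\int LU\,\overline{MU}.$$

By (A3) and (A4), the right side is at most $CN^2$. On the left we distinguish three ranges.

- For $S\le R'$ we have $m'=k^2\le k\le2\gamma k$, so the integrand is nonnegative.
- For $S\le R$ we have, in addition, $m'\ge\frac14$.
- For $R'\le S\le2R'$ we have $k+|m'|\le CR/R'$.

Therefore

$$\int_{S\le R}Q|\Psi|^2\le C\left(N^2+R\,\frac{E(2R')}{R'}\right).$$

Let $R'\to\infty$ and use Lemma 1(a). Lemma A with $B=[\Psi]$ and $\epsilon=0$ completes the proof. ∎

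## Appendix B: Solutions with a single branch

This appendix proves Lemma 2.

### 1. Construction and radiation bound

For $\epsilon>0$, the form associated with (A5) satisfies

$$\left|\int\left(|\nabla u|^2-(1+i\epsilon)Q|u|^2\right)\right|\ge\frac\epsilon C\int\mathcal D_u .$$

By the Lax-Milgram theorem, (A5) has a solution with $\int\mathcal D_u<\infty$. Put $v=e^{-iS}u$.

Multiply (A5) by $\bar u$, integrate over $S\le R$, and take the imaginary part. For almost every $R$, summing over both half-planes,

$$\int_{S=R}\operatorname{Im}(\bar u\,\partial_Su)\,\Gamma\,d\eta+\epsilon\int_{S\le R}Q|u|^2\le\|F\|_*N .$$

Integrating over the whole plane instead gives

$$\epsilon\int Q|u|^2\le\|F\|_*N.\tag{B1}$$

We also have

$$\operatorname{Im}(\bar u\,\partial_Su)=|u|^2+\operatorname{Im}(\bar v\,\partial_Sv)\ge\tfrac12\left(|u|^2-|\partial_Sv|^2\right).$$

Consequently,

$$\int_{2\le S\le R}Q|u|^2\le2R\|F\|_*N+\int_{S\ge2}|v_\parallel|^2 .\tag{B2}$$

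To bound the last term, let $U=\chi v$. By (3.2) and (A4),

$$\Delta U+iQ\,TU=Q\tilde F,\qquad T=2\partial_S+\frac\gamma S+\epsilon,\qquad\|\tilde F\|_*\le\|F\|_*+CN .$$

Take $k=(1+\delta S)^{-1}$ with $\delta>0$, and $\beta=\gamma k+\epsilon m$. Then $M=mT$, so the product of $iQ\,TU$ with $\overline{MU}$ is purely imaginary. Equation (A1) gives

$$\int\left[(m'+\epsilon m)|U_\parallel|^2+(2\gamma k-m'+\epsilon m)|U_\perp|^2\right]=\tfrac12\int(\Delta\beta)|U|^2-\operatorname{Re}\int Q\tilde F\,\overline{MU}.$$

Here $m'=k^2$, and $2\gamma k-m'\ge\omega^2k/2$ by (3.3).

On $S\ge1$ we have $|\Delta\beta|\le CQ(S^{-2}+\epsilon)$. By (B1), the first term on the right is at most $C(N^2+\|F\|_*N)$. The second is at most

$$\|\tilde F\|_*\left(2\|kU_\parallel\|_{L^2}+CN+(\|F\|_*N)^{1/2}\right).$$

Absorbing $\|kU_\parallel\|_{L^2}$ into the left side and letting $\delta\to0$, we obtain

$$\int_{S\ge2}\left(|v_\parallel|^2+\omega^2|v_\perp|^2\right)\le C\left(N^2+\|F\|_*^2\right).\tag{B3}$$

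By (B2) and (B3), Lemma A applies with $B^2=\|F\|_*N+\|F\|_*^2$. Hence $N\le C\|F\|_*$ and $E_u(R)\le CR\|F\|_*^2$, uniformly for small $\epsilon$.

Along a sequence $\epsilon\to0$, the solutions converge weakly in $H^1_{\rm loc}$. The limit $u$ solves $Lu=QF$. By lower semicontinuity it satisfies $E_u(R)=O(R)$, and the left side of (B3) is finite.

### 2. Existence of the amplitude

We work on one half-plane, in the region $S\ge2$. Norms and scalar products are now those of $L^2(d\eta)$, and constants may depend on $F$. Put

$$w=\Gamma^{1/2}v,\qquad\mu(S)=\|\omega\,\Gamma^{-1}w_\eta\| .$$

By (3.2) and the bound $(1-\gamma)/\Gamma\le C/S$, the estimates above give

$$\int_2^R\|w\|^2dS\le CR,\qquad\int_2^\infty\left(\|w_S\|^2+\mu^2\right)dS<\infty .\tag{B4}$$

By (3.5),

$$w_{SS}+2iw_S+\partial_\eta\left(\Gamma^{-2}w_\eta\right)=P,\qquad P=\Gamma^{1/2}e^{-iS}F-qw,\qquad\int_2^\infty S^2\|P\|^2dS<\infty .\tag{B5}$$

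Let

$$\delta(S_1)=\left(\int_{S_1}^\infty\left(\mu^2+S^2\|P\|^2\right)dS\right)^{1/2},$$

which tends to zero as $S_1\to\infty$. We shall use repeatedly the identity $\omega^{-2}\Gamma^{-2}=(1+\tau^2)/S^2$.

*Weak convergence.* Put $\hat w=w-\frac i2w_S$, so that $2i\hat w_S=P-\partial_\eta(\Gamma^{-2}w_\eta)$. Let $\varphi\in H^1(\mathbb R)$ have compact support, and let $S_2>S_1$. Write $\tau_1=\tau(S_1,\eta)$. Integration by parts in $\eta$, the Cauchy-Schwarz inequality and (3.4) give

$$\left|\langle\varphi,\hat w(S_2)-\hat w(S_1)\rangle\right|\le C\delta(S_1)\left(\|\varphi\|^2+\int\frac{1+\tau_1^2}{S_1}|\varphi'|^2d\eta\right)^{1/2}.\tag{B6}$$

Thus $\langle\varphi,\hat w(S)\rangle$ converges as $S\to\infty$. Since $\liminf\|\hat w(S)\|<\infty$, the limit equals $\langle\varphi,g\rangle$ for some $g\in L^2(\mathbb R)$.

*Local convergence of the norm.* By (B4), there is a sequence $S_1\to\infty$ along which $\|w\|^2+S\mu^2+S\|w_S\|^2$ is bounded. Along it, $w\to g$ weakly.

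Let $\psi(\eta)$ be a real test function, and take $\varphi=\psi\,w(S_1)$ in (B6). On the support of $\psi$, $|\tau_1|$ is bounded below, so

$$\frac{1+\tau_1^2}{S_1}\le C_\psi\,S_1\,\omega^2\Gamma^{-2}.$$

Together with (3.4), this shows that the bracket in (B6) stays bounded along the sequence. Letting $S_2\to\infty$, we get $\langle\psi w(S_1),g-\hat w(S_1)\rangle\to0$. Since $\|w_S(S_1)\|\to0$, it follows that along the sequence

$$\int\psi\,|w(S_1)|^2d\eta\to\int\psi\,|g|^2d\eta .\tag{B7}$$

*No flux escapes to $|\eta|=\infty$.* Define

$$J_\psi(S)=\int\psi\left(|w|^2+\operatorname{Im}\bar ww_S\right)d\eta .$$

By (B5),

$$J_\psi'=\int\psi\operatorname{Im}(\bar wP)\,d\eta+\int\psi'\,\Gamma^{-2}\operatorname{Im}(\bar ww_\eta)\,d\eta .$$

Take $\psi_j(\eta)=1-\chi(|\eta|/j)$ with $j\ge1$. By (3.4), $(1+\tau^2)|\psi_j'|^2\le C\ln S$ uniformly in $j$. Therefore

$$\int_{S_1}^\infty|J'_{\psi_j}|\,dS\le C\delta(S_1)\left(\int_2^\infty\frac{\ln S}{S^2}\|w\|^2dS\right)^{1/2}\le C\delta(S_1).$$

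So $J_{\psi_j}(S)$ converges as $S\to\infty$, uniformly in $j$. By (B7), its limit is $\int\psi_j|g|^2d\eta$. Letting $j\to\infty$, we find that $\|w\|^2+\operatorname{Im}\langle w,w_S\rangle\to\|g\|^2$ as $S\to\infty$, outside a null set.

With (B4) this gives

$$\frac1R\int_2^R\|w\|^2dS\to\|g\|^2 .$$

The weak convergence and (B4) also give $R^{-1}\int_2^R\langle g,w\rangle\,dS\to\|g\|^2$. Hence

$$\frac1R\int_2^R\|w-g\|^2dS\to0 .$$

Applied to both half-planes, this is the statement $u\simeq\Phi^+[g]$. ∎

## Appendix C: The pointwise estimate

This appendix proves Lemma 3. Consider a point at which $S=R$ is large, and let $\omega_0$ and $Q_0$ be the values of $\omega$ and $Q$ there. By (3.2) and (H),

$$|\nabla\omega|\le\tfrac12,\qquad|\nabla\ln S|=1/\omega,\qquad|\nabla\ln Q|\le3/\omega .$$

Fix a small absolute constant $\delta$. On the disc of radius $\delta\omega_0$ about the point, each of $\omega$, $S$ and $Q$ is then within a factor $2$ of its central value.

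Magnify this disc by the factor $\sqrt{Q_0}=R/\omega_0$. In the new coordinate $\xi$, with $|\xi|\le\delta R$, the equation becomes

$$\Delta u+\tilde Qu=\tilde QF,\qquad\tfrac12\le\tilde Q\le2,\qquad|\nabla\ln\tilde Q|\le6/R .$$

Define

$$\mathcal E(r)=\int_{|\xi|\le r}\left(|\nabla u|^2+\tilde Q|u|^2\right)d^2\xi,\qquad\Lambda^2=\int_{|\xi|\le\delta R}\tilde Q|F|^2d^2\xi .$$

Both integrals are invariant under the magnification. Hence

$$\mathcal E(\delta R)\le E_u(2R),\qquad R^2\Lambda^2\le4\int_{S\ge R/2}S^2Q|F|^2\to0\quad(R\to\infty).$$

Multiply the equation by $2\xi\cdot\nabla\bar u+\bar u$ and integrate over $|\xi|\le r$. Writing $u_r$ and $u_t$ for the radial and tangential derivatives, we obtain the Rellich identity

$$\begin{aligned}\mathcal E(r)+\int_{|\xi|\le r}(\xi\cdot\nabla\tilde Q)|u|^2d^2\xi={}&\oint_{|\xi|=r}\left[r\left(|u_r|^2-|u_t|^2+\tilde Q|u|^2\right)+\operatorname{Re}\,\bar uu_r\right]ds\\&-\operatorname{Re}\int_{|\xi|\le r}\tilde QF\,(2\xi\cdot\nabla\bar u+\bar u)\,d^2\xi .\end{aligned}$$

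It implies

$$\mathcal E\le(r+1)\mathcal E'+\frac{6r}{R}\mathcal E+C(r+1)\Lambda\,\mathcal E^{1/2}.$$

The function $Y=\mathcal E/(r+1)$ therefore satisfies $Y'\ge-7Y/R-CR\Lambda^2$. Integrating from $1$ to $\delta R$ gives

$$\mathcal E(1)\le C\left(\frac{E_u(2R)}{R}+R^2\Lambda^2\right).$$

On the unit disc, the interior $H^2$ estimate and the Sobolev embedding give $|u(0)|^2\le C(\mathcal E(1)+\Lambda^2)$. Letting $R\to\infty$ and using Lemma 1(a) proves Lemma 3. ∎
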